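# A short proof of the classification of odd-dimensional positively curved cohomogeneity one manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of the theorem of Grove, Wilking and Ziller, in the sharpened form due to Verdiani and Ziller. The proof uses no induction and does not go through the list of compact Lie groups.

## 1. The theorem

The following manifolds occur, for integers $p,k\ge1$.

- The Eschenburg spaces $E_p=\mathrm{diag}(z,z,z^p)\backslash SU(3)/\mathrm{diag}(1,1,\bar z^{p+2})$. The group $S^3\times S^3$ acts by left and right multiplication in the upper block.
- The Bazaikin spaces $B^{13}_p=\mathrm{diag}(z,z,z,z,z^{2p-1})\backslash SU(5)/Sp(2)\,\mathrm{diag}(1,1,1,1,\bar z^{2p+3})$. The group $SU(4)$ acts on the left.
- The Berger space $B^7=SO(5)/SO(3)$, with the action of $SO(4)$.
- The $S^3\times S^3$-manifolds $P_k$ and $Q_k$. Their singular isotropy groups are $\{(e^{\mathbf it},e^{\mathbf it})\}H$ and $\{(e^{\mathbf jpt},e^{\mathbf jqt})\}H$, where $H$ is the principal isotropy group. For $P_k$, $(p,q)=(2k-1,2k+1)$ and $H=\langle(\mathbf i,\mathbf i),(\mathbf j,-\mathbf j)\rangle$. For $Q_k$, $(p,q)=(k,k+1)$ and $H=\langle(\mathbf i,\mathbf i),(1,-1)\rangle$.

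The actions on $E_p$ and $B^{13}_p$ have standard extensions by a commuting circle, which preserve positively curved metrics. As usual, we identify actions that differ by a covering or an automorphism of the group.

**Theorem.** *Let a compact connected Lie group $G$ act isometrically with cohomogeneity one on a closed, simply connected, odd-dimensional manifold $M$ of positive sectional curvature. Then $M$ is equivariantly diffeomorphic to a sphere with a linear action, or to one of $E_p$, $B_p^{13}$, $B^7$, $P_k$, $Q_k$ with one of the actions above.*

**Previous work.** This is Theorem A of Grove, Wilking and Ziller [GWZ], whose list has one more candidate, $R$. Verdiani and Ziller [VZ] later excluded $R$. The proof in [GWZ] is an induction that treats the possible groups $G$ one by one, up to $E_8$. Wulle [Wu] extended the classification to quasipositive curvature, following the same scheme. I know of no proof that avoids this scheme.

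**What is new.** The theorem is known; the proof is new. Three arguments replace the enumeration of groups.

1. A Bott–Samelson cycle of degree one recognizes spheres without identifying $G$ (Lemma 3).
2. A dichotomy for singular isotropy groups isolates the source of the Eschenburg and Bazaikin spaces (Lemma 5).
3. A transitivity argument on conjugacy classes replaces the classification of cores and Weyl groups (Lemma 6).

We use no lemma of [GWZ] without proof. We also dispense with the following inputs of [GWZ]:

- Wilking's Chain Theorem, Connectedness Lemma and tables of spherical subgroups;
- the Grove–Searle theorem on fixed point homogeneous manifolds;
- Verdiani's even-dimensional classification;
- Petrunin's Frankel theorem;
- the obstructions of Back–Hsiang and Searle.

**Results used.** We use the four classifications below. All four are also used in [GWZ].

**(A) Transitive actions on spheres** (Montgomery–Samelson, Borel; see [On]). An effective transitive action of a compact connected group $K$ on $\mathbb S^l=K/H$ is a standard linear action of one of
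$$SO(l+1),\ SU(m),\ U(m),\ Sp(m),\ Sp(m)U(1),\ Sp(m)Sp(1),\ G_2,\ Spin(7),\ Spin(9).$$
Inspection of this list gives the following.

- **(A1)** A subalgebra strictly between $\mathfrak h$ and $\mathfrak k$ defines a Hopf fibration over $\mathbb{CP}^m$, $\mathbb{HP}^m$ or $\mathbb S^8$. Its fibres are odd-dimensional great spheres.
- **(A2)** If $l$ is even, then $K$ is $SO(l+1)$ or $G_2$, $\operatorname{rk}K=\operatorname{rk}H$, and $\mathfrak k/\mathfrak h$ is irreducible. If $l$ is odd, then $\operatorname{rk}K=\operatorname{rk}H+1$. If $l\ge3$ is odd, $K$ has a transitive simple normal subgroup, not $G_2$, whose centre fixes no point of $\mathbb S^l$.
- **(A3)** No weight of $\mathfrak k/\mathfrak h$ is twice a root of $H$. If $\mathfrak h$ is abelian, then $l\le3$.
- **(A4)** If an orientation reversing isometry normalizes $K$, then $K$ is $SO(l+1)$, $G_2$, or $SU(m)$ or $U(m)$ with $m\ge3$.

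**(B) Homogeneous spaces** ([BB]; Tables A and B of [WZ]). The odd-dimensional simply connected homogeneous spaces of positive curvature are the spheres in (A), $SO(5)/SO(3)$, $SU(5)/Sp(2)S^1$, and Aloff–Wallach spaces presented as $SU(3)/S^1$, $U(3)/T^2$ or $SU(3)SO(3)/U(2)$.

In particular, the isotropy group has corank one. If the linear isotropy group has a simple normal subgroup with trivial centre, the space is $SO(d+2)/SO(d+1)$ with $d$ even, $Spin(7)/G_2$, or $B^7$.

**(C) Isotropic spaces** [Wa]. A compact homogeneous Riemannian manifold whose isotropy group is transitive on unit vectors is a rank one symmetric space.

**(D) Homotopy spheres** [St]. A cohomogeneity one action of a compact connected group on a homotopy sphere is equivalent to a linear action if it has no orbit of codimension two. (The nonlinear actions in [St] are on Brieskorn manifolds, and all have such an orbit.)

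## 2. Notation and two curvature lemmas

We use the standard structure theory [AA, Br]. Identity components are written $K^\circ$, and $gX$ means $\mathrm{Ad}_gX$. The action is effective unless we pass explicitly to a cover of $G$.

Scale the metric so that $M/G=[0,1]$. Let $c:\mathbb R\to M$ be a unit speed geodesic normal to all orbits, meeting the singular orbits at integer times. We call these times *walls*. Let $H$ be the principal isotropy group along $c$. Fix an invariant inner product on $\mathfrak g$, and for $r\in\mathbb Z$ put
$$K_r=G_{c(r)},\qquad \Sigma_r=G\,c(r),\qquad V=\mathfrak h^\perp,\qquad V_r=\mathfrak k_r\cap V,\qquad l_r=\dim V_r .$$
Then $K_r/H=\mathbb S^{l_r}$ is the unit sphere of the *slice*, the normal space of $\Sigma_r$. As an $H$-module the slice is $\mathbb R\oplus V_r$. Since $M$ is simply connected, $l_r\ge1$. The dimension of $V$ is even.

The diagram $H\subset K_0,K_1\subset G$ determines the $G$-manifold $M$. Conjugating $K_1$ by an element of $N(H)^\circ$ does not change it.

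Let $w_r$ be any element of $K_r$ that reverses $c'(r)$. It normalizes $H$ and is unique modulo $H$. It satisfies $w_rc(t)=c(2r-t)$, so $w_rV_s=V_{2r-s}$.

For $G$, and for any connected cover of $G$,
$$H\text{ is generated by }H\cap K_0^\circ\text{ and }H\cap K_1^\circ. \tag{1}$$
Indeed, if they generate $H'$, the diagram $H'\subset K_0^\circ H',K_1^\circ H'$ defines a connected covering of $M$ with $[H:H']$ sheets.

If $l_1\ge2$, then $H\cap K_1^\circ=H^\circ$, so $H\subset K_0^\circ$. In this case $\Sigma_0\simeq M\setminus\Sigma_1$ is simply connected. If $l_0,l_1\ge2$, all isotropy groups are connected.

Part (a) of the first lemma is the linear primitivity of [Wi, GWZ]. The concave function in its proof is from [VZ], and a form of (c) is in [Wu]. We write $\mathrm{II}$ for the second fundamental form of a singular orbit.

**Lemma 1.**

(a) *$V=\sum_rV_r$. In particular $K_0$ and $K_1$ generate $G$.*

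(b) *Let $0\ne\xi\in V^*$ annihilate $V_r,\dots,V_s$, where $r<s$. Let $\eta_r$ and $\eta_s$ be the vectors dual to $\xi$ in $T_{c(r)}\Sigma_r=V/V_r$ and $T_{c(s)}\Sigma_s=V/V_s$. Then $\mathrm{II}(\eta_r,\eta_r)$ and $\mathrm{II}(\eta_s,\eta_s)$ do not both vanish.*

(c) *If $\Sigma_0$ is totally geodesic, then $V=V_0+V_1+V_2$.*

*Proof.* For $X\in V$, let $X^*$ be its Killing field along $c$. Given $\xi\neq0$, define $\eta(t)\perp c'(t)$ away from the walls by $\langle\eta,X^*\rangle=\xi(X)$. The symmetric operator $U$ with $(X^*)'=UX^*$ satisfies $U'+U^2+R=0$, where $R=R(\cdot,c')c'$. Also $\eta'=-U\eta$. For $\varphi=|\eta|$ this gives
$$(1/\varphi)''=-\varphi^{-3}\big(\langle R\eta,\eta\rangle+3|U\eta|^2-3\varphi'^2\big)<0,$$
because $|\varphi'|\le|U\eta|$.

Suppose $\xi(V_r)=0$. Take the fields $X^*/(t-r)$ for $X$ in a basis of $V_r$, and the fields $Y^*$ for $Y$ in a basis of a complement. They form a smooth frame of $c'^\perp$ near $r$. Hence $\eta$ extends smoothly, with $\eta(r)=\eta_r\ne0$. Write $\eta_r=Y^*(r)$. Since $\langle\eta,Y^*\rangle$ is constant, at $t=r$ we have
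$$\varphi\varphi'=-\langle Y^*,(Y^*)'\rangle=\langle \mathrm{II}(\eta_r,\eta_r),c'\rangle .$$

Now (a) holds because there is no positive strictly concave function on $\mathbb R$. Part (b) holds because a strictly concave function has at most one critical point. Part (c) is (b) with $r=0$ and $s=2$. ∎

The second lemma extends the Gauss equation argument of [GWZ, §§2, 7] to groups with a centre.

**Lemma 2.** *Let a compact group $L$ with $[\mathfrak l,\mathfrak l]=\mathfrak{su}(2)\oplus\mathfrak{su}(2)$ and roots $\pm\alpha,\pm\beta$ act isometrically on a positively curved manifold. Let $\Sigma$ be an orbit of codimension two whose isotropy algebra $\mathfrak k$ is a hyperplane in the Cartan subalgebra. Suppose $\mathfrak k$ acts on the normal plane with weight $\sigma\ne0$. Then, on $\mathfrak k$,*
$$\alpha\neq0,\qquad\beta\ne0,\qquad\pm\sigma\in\{\alpha+\beta,\alpha-\beta\}.$$

*Proof.* Write $T\Sigma=\mathbb R\oplus W_\alpha\oplus W_\beta$, using the real root planes. If $X,Y$ span a plane of intrinsic curvature zero, the Gauss equation gives
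$$|\mathrm{II}(X,Y)|^2>\langle\mathrm{II}(X,X),\mathrm{II}(Y,Y)\rangle. \tag{2}$$

Suppose $\alpha|_{\mathfrak k}=0$. Then $\Sigma$ is locally a Riemannian product $SU(2)\times\mathbb S^2$, and $\mathfrak k$ acts trivially on the tangent space $E$ of the first factor. By equivariance $\mathrm{II}(E,E)=0$. For $0\neq Y\in W_\beta$, the map $\mathrm{II}(\cdot,Y):E\to\mathbb R^2$ has a kernel. This contradicts (2). The same argument applies to $\beta$.

Thus $\mathbb R\perp W_\alpha\oplus W_\beta$. Either $W_\alpha\perp W_\beta$, or $\alpha=\pm\beta$ on $\mathfrak k$ and the metric on $W_\alpha\oplus W_\beta\cong\mathbb C^2$ is Hermitian. Choose nonzero $X\in W_\alpha$ and $Y\in W_\beta$, with real Hermitian product in the second case. The automorphism of $\mathfrak l$ that fixes $X,Y$ and is $-1$ on the Cartan subalgebra induces a local isometry of $\Sigma$. Its fixed surface is tangent to $X,Y$, and is flat because $[X,Y]=0$. So (2) applies.

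If $\mathrm{II}(X,Y)\neq0$, equivariance gives the claim. Otherwise $\mathrm{II}(X,X)$ and $\mathrm{II}(Y,Y)$ are both nonzero. Then $\sigma=\pm2\alpha=\pm2\beta$, which again gives the claim. ∎

## 3. Recognizing spheres

A *folding* of $c|_{[r,s]}$ is a path given on each $[j,j+1]$ by $t\mapsto k_rk_{r+1}\cdots k_j\,c(t)$, where $k_j\in K_j$. The foldings form the Bott–Samelson manifold [BS]
$$\Gamma=K_r\times_H\dots\times_HK_{s-1}/H,$$
an iterated sphere bundle on which $H$ acts.

**Lemma 3.** *Let $l_0,l_1\ge2$, and let $T$ be a maximal torus of $H$. Suppose there is $g\ge1$ such that for every $r$:*

(i) *$V=V_r\oplus\dots\oplus V_{r+g-1}$;*

(ii) *the only $T$-fixed folding of $c|_{[r,r+g-1]}$ ending at $c(r+g-1)$ is $c$ itself.*

*Then $M$ is a sphere with a linear action.*

*Proof.* Put $s=r+g-1$, and let $f:\Gamma\to\Sigma_s$ be the endpoint map. Both manifolds are simply connected, hence orientable. The differential of $f$ at $c$ is the sum map $V_r\oplus\dots\oplus V_{s-1}\to V/V_s$, which is an isomorphism.

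By (ii), a small $T$-invariant ball $D$ around $c(s)$ has preimage $D_0\sqcup D'$, where $f:D_0\to D$ is a diffeomorphism and $D'$ has no $T$-fixed point. Let $\tau$ be a $T$-equivariant Thom form of the point $c(s)$, supported in $D$. A closed, compactly supported equivariant form integrates to zero on a manifold without fixed points [BGV, §7.2]. Hence
$$\deg f=\int_{D_0}f^*\tau+\int_{D'}f^*\tau=\pm1 .$$
So $f^*$ is injective on cohomology over any field.

As a map into $M$, $f$ is null-homotopic: slide back along each folding. Therefore every class of positive degree on $M$ vanishes on $\Sigma_s$. This holds for both singular orbits. Since $M$ is the union of their tubular neighbourhoods, the product of any two such classes is zero. By Poincaré duality, $M$ is a homology sphere over every field. So it is a homotopy sphere, and (D) applies. ∎

**Proof of the Theorem when $l_0$ and $l_1$ are even.** By Lemma 1(a) and (A2), $V^T=\sum V_r^T=0$. So $T$ is a maximal torus of $G$, and $c(\mathbb R)$ is a component of $M^T$. It is an embedded circle of even length $2g$.

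The weights of $V_r$ are the roots of $K_r$ that are not roots of $H$. Every reflection in a Weyl group is the reflection in a root. Hence a root $\lambda$ of $G$ is a weight of $V_r$ exactly when its reflection lies in $W(K_r)\setminus W(H)$. This happens exactly when the reflection acts on the circle by $t\mapsto2r-t$.

Two of these maps agree exactly when their indices agree modulo $g$. Roots have multiplicity one, so Lemma 1(a) gives (i). A $T$-fixed folding stays in the circle, and $c|_{[r,r+g-1]}$ is the unique shortest arc between its endpoints. This gives (ii). ∎

## 4. Three structural lemmas

From now on, at least one of $l_0,l_1$ is odd. Let $T$ be the centralizer in $H$ of a maximal torus $T^\circ$ of $H^\circ$.

**Lemma 4.** *If $l_0=1<l_1$, then $H$ centralizes $V_0$. If $l_0=l_1=1$, then $H$ acts faithfully on $V_0\times V_1$, so $H\subset\mathbb Z_2^2$. Unless $l_0=l_1=1$ and $H=\mathbb Z_2^2$, the group $T$ is topologically cyclic, and so lies in a torus of $G$.*

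*Proof.* If $l_0,l_1\ge2$, then $T=T^\circ$.

If $l_0=1<l_1$, then $H\subset K_0^\circ=H^\circ\exp V_0$, and $V_0$ is central in $\mathfrak k_0$. So $T$ is the kernel of the character by which the torus $T^\circ\exp V_0$ acts on the slice.

If $l_0=l_1=1$, the kernel of $H$ on $V_0\times V_1$ is normal in $K_0$ and in $K_1$. It is then normal in $G$, hence trivial. ∎

For odd $l_r$, we choose an ideal $\mathfrak s_r\subset\mathfrak k_r$ with $\mathfrak k_r=\mathfrak s_r+\mathfrak h$. It is $V_r$ if $l_r=1$, and a simple ideal given by (A2) otherwise. Let $S_r$ be its connected subgroup, let $C_r$ be the centre of $S_r$, and put $L_r=Z_G(C_r)^\circ$. Since $C_r$ is central in $K_r^\circ$,
$$L_r\text{ contains }K_r^\circ\text{ and every torus containing a maximal torus of }K_r^\circ. \tag{3}$$

**Lemma 5.** *If $l_r$ is odd, then $\operatorname{rk}G=\operatorname{rk}K_r+1=\operatorname{rk}H+2$. Moreover the wall $r$ is of one of two types.*

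- **Ordinary:** *$\mathfrak s_r$ is an ideal of $\mathfrak l_r$.*
- **Spinorial:** *$S_r=Spin(d+1)$ with $d\in\{2,4,6,8\}$, and $C_r=\{1,\iota\}$, where $\iota$ acts as $-1$ on the slice. There are decompositions into ideals $\mathfrak l_r=\hat{\mathfrak s}\oplus\mathfrak n$ and $\mathfrak k_r=\mathfrak s_r\oplus\mathfrak n$. The pair $(\hat{\mathfrak s},\mathfrak s_r)$ is $(\mathfrak{so}(d+2),\mathfrak{so}(d+1))$ or the Berger pair $(\mathfrak{so}(5),\mathfrak{so}(3))$.*

*Proof.* The group $C_r$ fixes no nonzero vector of the slice. So the component of $M^{C_r}$ through $c(r)$ is the orbit $F=L_r\,c(r)$. It is totally geodesic. Its dimension is odd, because $L_r$ has maximal rank and $\dim\Sigma_r$ is odd. Thus $F$ is a circle or is covered by a space in (B), which gives the ranks.

If $S_r$ acts trivially on $T_{c(r)}F=\mathfrak l_r/\mathfrak k_r$, the wall is ordinary. Otherwise the centreless simple group $S_r/C_r$ is normal in the connected linear isotropy group of $F$. Then (B) gives the stated pairs, with $\mathfrak n$ the kernel of the action on $F$. Finally, $\mathfrak s_r=\mathfrak{so}(d+1)$ with $d$ even acts transitively on an odd-dimensional sphere. By (A), $d\le8$ and the slice is the spin representation. ∎

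We postpone the case $l_0=l_1=1$, $H=\mathbb Z_2^2$ to §8, and exclude it until then.

Put $Z=Z_G(T)^\circ$. It has maximal rank, and $Z\cap H=T$. So $\bar Z=Z/T$ has rank two, and we identify its Lie algebra with
$$V^T=\sum_r\mathfrak a_r,\qquad\mathfrak a_r:=V_r^T .$$

Call a wall $r$ *visible* if $\mathfrak a_r\neq0$. Each $w_r$ can be chosen to normalize $T$. So either all walls are visible, or every second wall is.

At a visible wall, $Z\cap K_r$ acts transitively on the $T$-fixed subsphere of the slice, with stabilizer $T$. Thus $A_r=(Z\cap K_r)/T$ is $S^1$ or $S^3$, and $l_r$ is odd. We choose $w_r\in Z$. Its image $\bar w_r$ is the central involution of $A_r$.

**Lemma 6.** *Let $r,s$ be adjacent visible walls, in either order.*

(a) *The elements $\bar w_r$ and $\bar w_s$ commute. Some maximal torus of $G$ contains $w_s$ and a maximal torus of $K_r^\circ$.*

(b) *If $|r-s|=2$, then $V^T=\mathfrak a_r\oplus\mathfrak a_s$ is a sum of two ideals.*

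*Proof.* (a) Let $\mathfrak p_r,\mathfrak p_s\subset V^T$ be the $(-1)$-eigenspaces of $w_r,w_s$. A vector in $\mathfrak p_r\cap\mathfrak p_s$ spans a line that is invariant under $w_r,w_s$ and orthogonal to $\mathfrak a_r,\mathfrak a_s$. It is therefore orthogonal to every $\mathfrak a_j$. Hence $\mathfrak p_r\cap\mathfrak p_s=0$.

This says that the centralizer of $\bar w_r$ has an open orbit on the conjugacy class $\mathcal C$ of $\bar w_s$ in $\bar Z$. So it is transitive on $\mathcal C$. Since $\mathcal C$ meets a maximal torus containing $\bar w_r$, the two involutions commute. Consequently
$$V^T=\mathfrak a_r+w_s\mathfrak a_r+\mathfrak a_s+w_r\mathfrak a_s,\qquad\text{and so}\qquad\mathfrak p_s=(1-w_s)\mathfrak a_r .$$
Thus $A_r$ is already transitive on $\mathcal C$. As $\mathcal C$ meets every maximal torus of $\bar Z$, the element $\bar w_s$ lies in one that contains a maximal torus of $A_r$. Its preimage in $Z$ is the required torus.

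(b) The intermediate wall gives $A_r\cong A_s$. If these are circles, then $\mathcal C$ is a point by the proof of (a). If they are $S^3$, then $A_s$ acts on $\mathfrak p_s$ with $-1$ acting as $-1$. Since $\dim\mathfrak p_s\le3$, this forces $\mathfrak p_s=0$.

In both cases the two involutions are central, so $V^T=\mathfrak a_r+\mathfrak a_s$. As the rank is two, $V^T$ is $\mathbb R^2$ or $\mathfrak{su}(2)\oplus\mathfrak{su}(2)$, and the sum is direct. Any two diagonal subalgebras of $\mathfrak{su}(2)\oplus\mathfrak{su}(2)$ intersect nontrivially. So one summand is an ideal, and the reflection at the intermediate wall carries it to the other. ∎

## 5. All walls visible

Here $l_0$ and $l_1$ are odd. By Lemma 6(a) and (3), $c$ has period $4$, and
$$V=V_{-1}+V_0+V_1+V_2,\qquad w_1\in L_0,\qquad w_0\in L_1 .$$

### 5.1. If $V=V_0+V_1$, then $M$ is a linear sphere

The dimension of $V_0\cap V_1$ is even, so it is zero by (A1). Thus $K_1/H\to\Sigma_0$ and $K_0/H\to\Sigma_1$ are coverings with $[K_0\cap K_1:H]$ sheets.

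This index is one. If some $l_r\ge3$, this holds because one singular orbit is simply connected. Otherwise $G=T^2$, and the index is the order of $\pi_1(M)$.

So $\Sigma_0$ and $\Sigma_1$ are spheres, on which $G$ acts linearly by (A). The diagram of $M$ is that of the unit sphere in the sum of these two representations.

### 5.2. The remaining case

Assume $V\ne V_0+V_1$. If wall $0$ is ordinary, then $w_1$ normalizes $\mathfrak s_0+\mathfrak h$, so $V_2=V_0$. Likewise $V_{-1}=V_1$ if wall $1$ is ordinary. We may therefore assume that wall $0$ is spinorial.

**The involution $\iota$ is central in $G$.** We have $\mathfrak k_0,\mathfrak k_2\subset\mathfrak l_0$, and $\mathfrak k_{-1}=\iota\mathfrak k_1\subset\mathfrak k_1+\mathfrak l_0$. Hence $\mathfrak g=\mathfrak l_0+\mathfrak k_1$. So $K_1^\circ$ is transitive on the simply connected space $X=G/L_0$.

Suppose $X$ is not a point. The central element $\iota$ of $Spin(3)\subset S_0$ acts as $-1$ on $\mathfrak g/\mathfrak l_0$, so $4$ divides $\dim X$. By (A1), $X$ is $\mathbb{CP}^{2m}$, $\mathbb{HP}^m$ or $\mathbb S^8$, and $S_1$ is $SU(2m+1)$, $Sp(m+1)$ or $Spin(9)$ respectively. In each case $\operatorname{rk}S_1\ge2$, and $S_1$ induces the full connected isometry group of any invariant metric on $X$.

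So $\mathfrak g=\mathfrak g'\oplus\mathfrak g''$, where $\mathfrak g''$ is the kernel on $X$ and $\mathfrak s_1$ projects isomorphically onto $\mathfrak g'$. Then $\mathfrak k_1\cap\mathfrak g'$ is an ideal of $\mathfrak g'$. It is nonzero, since otherwise $\mathfrak k_1$ would embed in $\mathfrak g''$ and have corank at least two. Hence $\mathfrak s_1=\mathfrak g'$ is an ideal of $\mathfrak g$.

It follows that $V_{-1}=V_1$. Choosing $w_1\in S_1$ also gives $\mathfrak k_2\subset\mathfrak k_0+\mathfrak s_1$. Thus $V=V_0+V_1$, a contradiction.

**The singular orbit.** We now have $G=L_0$ and $V=V_0+V_1+V_2$, with $V_2\neq V_0$. The normal subgroup $\hat S$ with Lie algebra $\hat{\mathfrak s}$ is transitive on the unit normal bundle of $\Sigma_0$. So it has the same orbits as $G$.

For the Berger pair, $\hat S$ would have finite principal isotropy. This would give $l_1\le3$ and $10=\dim V\le9$. Hence $\Sigma_0$ is $\mathbb S^{d+1}$ or $\mathbb{RP}^{d+1}$.

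Suppose $\Sigma_0=\mathbb S^{d+1}$. A maximal torus of $K_0^\circ$ fixes a great circle through $c(0)$. By Lemma 6(a) we may choose the torus so that $w_1$ rotates this circle. Since $w_1^2$ fixes $c(0)$, we get $c(2)=\pm c(0)$. Then $V_2=V_0$, a contradiction. Therefore $\Sigma_0=\mathbb{RP}^{d+1}$, which forces $l_1=1$.

For the rest of §5, $H$ and $K_r$ denote the isotropy groups in $\hat S=Spin(d+2)$. Then $K_0=Spin(d+1)\cdot Z(\hat S)$ and $|H/H^\circ|=2$. Also $K_1=H^\circ A$, where $A$ is a circle centralizing $H$. For $d=2,4,6,8$, the group $H^\circ$ is $1$, $SU(2)$, $G_2$, $Spin(7)$ respectively.

**$d=6$ is impossible**, because $G_2$ has finite centralizer in $Spin(8)$.

**$d=8$ is impossible.** The group $Spin(7)$ splits $\mathbb R^{10}$ as $\mathbb R^8\oplus\mathbb R^2$, so $A=Spin(2)$, which contains $\iota$. Since $\iota\notin H$, it reverses $c'(1)$. As $\iota$ is central, $V_2=V_0$.

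**$d=2$ gives $E_p$.** Here $K_0=\{(x,\pm x)\}\subset S^3\times S^3$. The group $H$ has order two, so it is central, and $K_1$ is a circle with slice weight $2$. Let its slope be $(p,q)$, with $p,q\ge0$ coprime. Lemma 2 gives $pq\ne0$ and $2=2|p\pm q|$.

Since $H$ is central, we may conjugate $K_1$ freely. After exchanging the factors if necessary, we get
$$K_1=\{(z^{p+1},z^p)\},\qquad p\ge1 .$$
This is the diagram of $E_p$ along the curve of rotations of the $(e_1,e_3)$-plane.

**$d=4$ gives $B_p^{13}$.** Here $K_0=Sp(2)\langle i\rangle\subset SU(4)$, where we let $Sp(2)$ preserve $e_1\wedge e_2+e_3\wedge e_4$. The scalar $i$ acts on the slice as a complex structure commuting with $Sp(2)$. So the slice is the standard module $\mathbb C^4$, and we may assume $c'(0)=e_1$. Then
$$H=\{\mathrm{diag}(1,\varepsilon,B):B\in U(2),\ \det B=\varepsilon=\pm1\},\qquad A=\{\mathrm{diag}(z^a,z^b,z^m,z^m)\},$$
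with $\gcd(a,b,m)=1$ and $a+b+2m=0$. The slice weight of $A$ is $|A\cap H|=\gcd(a,2b)$.

Consider the seven-dimensional fixed component of $\mathrm{diag}(1,-1,1,-1)\in H$ through $c(1)$. The centralizer $S(U(2)U(2))$ acts on it, with roots $\alpha=x_1-x_3$ and $\beta=x_2-x_4$. Of $\alpha\pm\beta$, only the sum vanishes on the diagonal torus of $H^\circ$, as the slice weight does. So Lemma 2 gives
$$\gcd(a,2b)=|a+b-2m|=4|m| .$$
Hence $m$ divides $a$ and $b$. We may take $m=-1$, and then $a+b=2$ and $4\mid a$.

The subgroup $SU(2)\times SU(2)$ has isotropy circle of slope $(a,b)$ at $c(1)$. Lemma 2 applied to this subgroup gives $ab\ne0$. Thus $\{a,b\}=\{2p+2,-2p\}$ with $p\ge1$.

Along the curve of rotations of the $(e_1,e_5)$-plane, the singular isotropy groups of $B_p^{13}$ are
$$Sp(2)\langle i\rangle\qquad\text{and}\qquad\{\mathrm{diag}(z^{2p+2},z^{-2p},\bar zB):B\in SU(2)\}.$$
Its principal isotropy group is given by $z^4=1$. This is our diagram, up to exchanging the first two coordinates by an element of $Sp(2)$.

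### 5.3. The action of the full group

Write $G=\hat S\cdot N$, with $N$ connected and centralizing $\hat S$. An element of $N$ preserves each orbit. It therefore acts by $gc(t)\mapsto gnc(t)$, for some $n\in\hat S$ normalizing $H$, $K_0$ and $K_1$. So $\mathfrak n$ embeds in $\mathfrak q/\mathfrak h$, where $\mathfrak q$ is the Lie algebra of this common normalizer. Suppose $N\neq1$.

For $d=4$ we have $\mathfrak q=\mathfrak h+\mathbb R\,\mathrm{diag}(i,-i,0,0)$. So the extension is determined.

For $d=2$, $\mathfrak q$ is the intersection of the diagonal with the Cartan subalgebra containing $\mathfrak k_1$. Conjugate the whole diagram by a diagonal element so that $\mathfrak q=\mathbb R(\mathbf i,\mathbf i)$. Then $\mathfrak k_1=\mathbb R(p\mathbf i,q\mathbf i)$, and only the relative sign of $p$ and $q$ remains to be found. Apply Lemma 2 to $G$. Its principal isotropy algebra projects onto $\mathfrak q$, so $\sigma=\pm(\alpha-\beta)$ and $|p-q|=1$. This fixes the sign.

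In both cases there is at most one proper extension with positive curvature, so it is the standard one.

## 6. Wall 1 invisible and $l_0\ge3$

We show that Lemma 3 applies with $g=4$.

By Lemma 4, $l_1\neq1$. So all isotropy groups are connected, $T$ is a torus, and $l_1$ is even. By Lemma 6(b), $V^T=\mathfrak a_0\oplus\mathfrak a_2$, and $w_1$ exchanges the summands. Put $e=\dim\mathfrak a_0\in\{1,3\}$. We have
$$V_0\cap V_2=0. \tag{4}$$
Otherwise this intersection would have odd dimension by (A1), and would contain a nonzero $T$-fixed vector.

Fix a weight $\lambda$ of $V_1$. It is a root of $K_1$; let $\mathfrak r\cong\mathfrak{su}(2)$ be its root subalgebra. We take $w_1\in\exp\mathfrak r$ representing the reflection in $\lambda$. Since $w_r\in Z$ for even $r$, all $V_r$ with $r$ odd have the same weights. All $V_r$ with $r$ even have the same weights on the line $\mathbb R\lambda$.

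**Step 1: the weights on $\mathbb R\lambda$.** Let $\mathfrak m$ be the centralizer of $\ker\lambda\subset\mathfrak t$. No root of $H$ is proportional to $\lambda$, so $\mathfrak m\cap\mathfrak h=\mathfrak t$. The subsphere of $K_0/H$ fixed by $\ker\lambda$ is therefore homogeneous with abelian isotropy algebra. By (A3), $\dim(V_0\cap\mathfrak m)\le3$.

So $V_0$ has at most one pair $\pm\mu$ of nonzero weights on $\mathbb R\lambda$, and none if $e=3$. By Lemma 1(a),
$$\mathfrak g\text{ has at most two pairs of nonzero weights on }\mathbb R\lambda. \tag{5}$$

Decompose $\mathfrak m/(\mathfrak t+\mathfrak r)$ under $\mathfrak r$. Its zero weight space is $\mathfrak a_0\oplus\mathfrak a_2$. A summand of highest weight $j\lambda$ with $j\in\mathbb Z$ contributes one line to this space, and $w_1$ acts on that line by $(-1)^j$. The other summands contribute nothing. So there are $e$ summands with $j$ even and $e$ with $j$ odd.

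By (5), $j\le2$. If $j=2$ occurred, we would have $\mu=\pm2\lambda$ and $e=1$. Then $2\lambda$ would have multiplicity one in $\mathfrak g$ while occurring in both $V_0$ and $V_2$, contrary to (4). So $j\le1$.

Consequently $\lambda$ has multiplicity $e+1$ in $\mathfrak g$, and no higher integer multiple of $\lambda$ is a weight. Also, every $w_1$-fixed vector in $V^T$ commutes with $\mathfrak r$.

Take $w_0=\exp a$ with $a\in\mathfrak a_0$. Then $\exp(a+w_1a)$ represents $w_2w_0$, so it translates $c$ by $4$. It centralizes $\mathfrak r$, so $V_5$ meets $V_1$ nontrivially. By irreducibility $V_5=V_1$. Hence $V_{r+4}=V_r$ for all odd $r$.

If $e=3$, then $\lambda$ would have multiplicity four but occur only in $V_1$ and $V_3$, once in each. So $e=1$, and $Z$ is a maximal torus of $G$.

**Step 2: the roots above $\lambda$.** Exactly two roots $\alpha,\beta$ of $G$ restrict to $\lambda$. They are strongly orthogonal, since no root restricts to $0$ or $2\lambda$. Hence $\lambda^\vee=\alpha^\vee+\beta^\vee$, and for $x\in\mathfrak z$,
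$$x-w_1x=\alpha(x)\alpha^\vee+\beta(x)\beta^\vee=(\alpha-\beta)(x)\,\alpha^\vee+\beta(x)\lambda^\vee. \tag{6}$$

The Cartan subalgebra $\mathfrak t_0=\mathfrak t+\mathfrak a_0$ of $\mathfrak k_0$ is not $w_1$-invariant. So (6) shows that $\alpha\ne\beta$ on $\mathfrak t_0$ and that $\alpha^\vee,\beta^\vee\notin\mathfrak t_0$. It follows that
$$\lambda\text{ is not a weight of }\mathfrak k_0. \tag{7}$$
Otherwise $\mathfrak k_0\otimes\mathbb C$ would contain the root space of $\alpha$ or $\beta$, and hence its coroot.

Now apply Lemma 2 at $c(0)$, in the fixed set of the kernel of the character $\lambda$ of $T$. The centralizer of this kernel has roots $\pm\alpha,\pm\beta$. By (7), its orbit has codimension two and isotropy algebra $\mathfrak t_0$. The normal weight $\sigma$ is a character of $\exp\mathfrak t_0$ with kernel exactly $T$. In particular it vanishes on $\mathfrak t$, so
$$\sigma=\pm(\alpha-\beta)|_{\mathfrak t_0}. \tag{8}$$

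**Step 3: condition (i).** Suppose wall $0$ is spinorial. By (8), the character $\alpha-\beta$ takes the value $-1$ at $\iota$. So one of $\alpha,\beta$ is a root of $\mathfrak l_0$. For the pair $(\mathfrak{so}(d+2),\mathfrak{so}(d+1))$, every root of $\mathfrak l_0$ restricts to a root of $\mathfrak k_0$, contradicting (7). For the Berger pair, the roots of $\hat{\mathfrak s}$ restrict to three pairs $\pm\rho,\pm2\rho,\pm3\rho$. A root of $\hat{\mathfrak s}$ then contradicts (5), and a root of $\mathfrak n$ contradicts (7).

So wall $0$ is ordinary. By (3), $Z$ normalizes $\mathfrak s_0$ and $\mathfrak s_2=w_1\mathfrak s_0$. Hence $V_{r+4}=V_r$ for even $r$ as well, and
$$V=V_0\oplus V_1\oplus V_2\oplus V_3 .$$
The sum is direct by (4) and (7), and because each weight of $V_1$ has multiplicity two in $V$.

**Step 4: $\bar Z=A_0\times A_2$.** Let $\Lambda$ be the integral lattice of $Z$, and put $\Lambda'=(\Lambda\cap\mathfrak k_0)+(\Lambda\cap\mathfrak k_2)$. We must show $\Lambda'=\Lambda$. Since $G/K_0$ is simply connected, $\Lambda$ is generated by $\Lambda\cap\mathfrak k_0$ and the coroots. So it suffices to show that $\Lambda'$ contains every coroot.

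As $\ker\sigma$ is connected, there is $x\in\Lambda\cap\mathfrak k_0$ with $\sigma(x)=1$. Then (6) and (8) give $\alpha^\vee,\beta^\vee\in\Lambda'$. This holds for every weight $\lambda$ of $V_1$. The coroots of $\mathfrak s_0$ and $\mathfrak s_2$ also lie in $\Lambda'$.

Let $\gamma$ be any other root, and put $\nu=\gamma|_{\mathfrak t}$. The $\nu$-weight space of $\mathfrak g$ is the sum of those of $\mathfrak s_0$, $\mathfrak s_2$ and $\mathfrak h$. So $\nu$ is a root of $H$ whose root vector has a nonzero $\gamma$-component, and all other roots above $\nu$ belong to $\mathfrak s_0$ or $\mathfrak s_2$.

By (A3), $2\nu$ is not a weight of $\mathfrak g$, so the roots above $\nu$ are strongly orthogonal. Hence $\nu^\vee$ is the sum of $\gamma^\vee$ and some coroots of $\mathfrak s_0$ and $\mathfrak s_2$. Since $\nu^\vee\in\Lambda'$, we get $\gamma^\vee\in\Lambda'$.

**Step 5: condition (ii).** We have $Z\cap K_1=T$. So $A_0\times A_2$ acts on $Z\cdot c(\mathbb R)$ with strict fundamental domain $c([0,2])$. The isotropy groups are $A_0$ and $A_2$ at the ends, and trivial in between. This identifies $Z\cdot c(\mathbb R)$ equivariantly with $\mathbb S^3\subset\mathbb C^2$, in such a way that
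$$c(t)=\big(\cos\tfrac{\pi t}4,\ \sin\tfrac{\pi t}4\big).$$

At a wall, a $T$-fixed folding can only turn by an element of $A_r$ (for even $r$) or reverse direction (for odd $r$). So it consists of $Z$-translates of pieces of $c$. A $T$-fixed folding of $c|_{[r,r+3]}$ ending at $c(r+3)$ thus has length $3\pi/4$ in the round sphere, and joins two points at distance $3\pi/4$. It must be $c$.

By Lemma 3, $M$ is a linear sphere.

## 7. Wall 1 invisible and $l_0=1$

Here $V^T=V_0\oplus V_2$ is abelian and fixed by $H$. Choose $a\in V_0$ so that $\exp(ta)$ rotates the slice at $c(0)$ by the angle $\pi t$. Put
$$u=a-w_1a,\qquad v=a+w_1a .$$
These are nonzero, orthogonal to each other, and orthogonal to $\mathfrak k_{\pm1}$. The element $\exp a$ represents $w_0$, and $\exp v$ translates $c$ by $4$.

If $l_1=1$, then $|H|=2$ and $G$ is nonabelian of rank two. By Lemma 6(a), $c$ has period $8$, so $\dim G\le2+4$. Thus $\mathfrak g$ is $\mathfrak u(2)$ or $\mathfrak{su}(2)\oplus\mathfrak{su}(2)$. We postpone the second possibility to §8. In all other cases we show that $M$ is a linear sphere.

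**Step 1: $v$ is central.** If $l_1=1$, the centre of $\mathfrak u(2)$ lies in $V^T$ and is fixed by $w_1$, so it is $\mathbb Rv$.

Let $l_1\ge2$. If $l_1$ is odd, a topological generator of $T$ has no nonzero fixed vector in $V_1$, so it reverses the orientation of the slice. By (A2) and (A4), $K_1^\circ$ acts on the slice as $SO(m)$, $SU(m)$ or $U(m)$ with $m\ge3$, or as $G_2$. In each case there is $b\in\mathfrak k_1$ such that:

- its eigenvalues on the slice are $0$ and $\pm i$, and $0$ occurs;
- $\exp(\pi b)$ reverses $c'(1)$;
- $b$ and $\mathfrak h$ generate $\mathfrak k_1$.

Indeed, take $e_1\wedge e_2\in\mathfrak{so}(m)\subset\mathfrak{su}(m)$ with $e_1=c'(1)$. For $G_2$, take a suitable conjugate of this element of $\mathfrak{su}(3)$. The third property follows from (A1).

By the first property, $b$ is conjugate in $K_1$ to an element of $\mathfrak h$. For even $r$, both $V_r$ and a representative $w_r\in\exp V_r$ centralize $H$. So each $V_r$ is trivial or isomorphic to $V_1$ as an $H$-module. By Lemma 1(a), the eigenvalues of $\operatorname{ad}b$ on $\mathfrak k_1^\perp$ therefore lie in $\{0,\pm i\}$.

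Now $\exp(\pi b)v=w_1v=v$ forces $[b,v]=0$. So $K_0$ and $K_1$ fix $v$, and $v$ is central.

**Step 2: the structure of $G$.** A central vector of $\mathfrak g$ is fixed by $T$ and $w_1$, so it lies in $\mathfrak h\oplus\mathbb Rv$. By effectiveness the centre is $\mathbb Rv$. So $\mathfrak g'=v^\perp$ is semisimple. Since $V_{r+4}=V_r$, we have
$$\mathfrak g'=(\mathfrak k_1+\mathfrak k_{-1})\oplus\mathbb Ru,\qquad\mathfrak k_{-1}=\exp(u/2)\,\mathfrak k_1. \tag{9}$$

Pass to the universal cover $\mathbb R\times G'$ of $G$, and put $K=K_1^\circ\subset G'$. Give the simply connected space $X=G'/K$ a normal homogeneous metric, and consider the geodesic $\gamma(t)=\exp(tu)\,o$. By (9), the $K$-orbit of $\gamma(1/2)$ has codimension one. So $K$ is transitive on the unit sphere of $T_oX$. By (C), $X$ is a rank one symmetric space.

Since $\exp(u+v)=\exp(2a)\in H$ normalizes $K$, the point $\gamma(1)$ is fixed by $K$. If $\gamma(1)=o$, then $\gamma(1/2)$ would be $o$ or a cut point of $o$, and its orbit would have codimension at least two. So $K$ has a second fixed point. Hence $X$ is a sphere $\mathbb S^m$ and $\gamma(1)=-o$. Scale $X$ to radius one. Then $\gamma$ has speed $d\pi$ with $d$ odd.

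The natural map $\mathbb S^{l_1}=K/(K\cap H)\to K/K_u=\mathbb S^{m-1}$ is odd, because $w_1u=-u$. By (A1), a fibre of positive dimension would contain antipodal points. So the map is a covering, and $m=l_1+1$.

This covering is trivial. That is clear if $l_1\ge2$. If $l_1=1$, its degree is odd and $|K_u|=2$. Thus $K\cap H=K_u$ and $\dim V=2l_1+2$.

**Step 3: $d=1$.** We have $\exp(2u/d)\in K_u\subset H$. So the central element
$$\exp(2v/d)=\exp(4a/d)\exp(-2u/d)$$
lies in $K_0$ and rotates the slice by $4\pi/d$. If $d>1$, then $\Sigma_0$ is a component of its fixed set, hence totally geodesic. Lemma 1(c) then gives $2l_1+2\le l_1+2$, which is false. So $d=1$.

By (1), the diagram is now determined:
$$K_1^\circ=K,\qquad K_0^\circ=K_u^\circ\exp\mathbb R(u+v),\qquad H=K_u\exp\mathbb Z(u+v).$$
Let $G'$ act on $\mathbb C\otimes\mathbb R^{m+1}$ through its action on $X$, and let $\exp(tv)$ act by $e^{i\pi t}$. The unit sphere has this same diagram along the arc from $(o+i\gamma(1/2))/\sqrt2$ to $o$. So $M$ is a linear sphere.

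## 8. The two postponed cases

In both cases $l_0=l_1=1$. Either $H=\mathbb Z_2^2$, or $H=\mathbb Z_2$ with wall $1$ invisible and $\mathfrak g=\mathfrak{su}(2)\oplus\mathfrak{su}(2)$.

If $H=\mathbb Z_2^2$, every $V_r$ is a nontrivial character of $H$, so $\mathfrak g^H=0$. For $1\ne h\in H$, the algebra $\mathfrak g^h$ is then a single isotypic component, and $[\mathfrak g^h,\mathfrak g^h]\subset\mathfrak g^H=0$. So $\mathfrak g$ is the direct sum of three Cartan subalgebras. It has rank two and dimension six, so again $\mathfrak g=\mathfrak{su}(2)\oplus\mathfrak{su}(2)$.

In both cases every nontrivial element of $H$ has abelian centralizer in $\mathfrak g$. Pass to $G=S^3\times S^3$. Every noncentral element of $H$ is then a pair of imaginary unit quaternions, and has order four.

The slice weight of the circle $K_r^\circ$ is $\sigma_r=|H\cap K_r^\circ|$. The cyclic group $H\cap K_r^\circ$ acts trivially on $V_r$. So (1) and Lemma 4 give:

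- $\sigma_0=\sigma_1=4$ in the $\mathbb Z_2^2$ case;
- $\sigma_0=4$ and $\sigma_1\le2$ in the $\mathbb Z_2$ case.

In both cases a generator of $H\cap K_0^\circ$ acts as $-1$ on $V_1$. After a conjugation we therefore have
$$V_0=\mathbb R(p_0\mathbf i,q_0\mathbf i),\qquad V_1=\mathbb R(p_1\mathbf j,q_1\mathbf j),$$
with $p_r,q_r\ge0$ coprime. By (1), these slopes and the $\sigma_r$ determine the diagram. Lemma 2 gives
$$p_r,q_r>0,\qquad\sigma_r=2|p_r\pm q_r|. \tag{10}$$

Following [VZ], apply Lemma 1(b) to the $\mathbf k$-coordinate $\xi$ of the first factor, which annihilates $V_0$ and $V_1$. The vector $\eta_r$ lies in the isotypic component of weight $2p_r$ for $K_r^\circ$. The symmetric square of this component has weights $0$ and $4p_r$. So $\mathrm{II}(\eta_r,\eta_r)=0$ unless $\sigma_r=4p_r$. The second factor is treated in the same way. Hence
$$\sigma_r=4p_r\text{ for some }r\in\{0,1\},\qquad\sigma_s=4q_s\text{ for some }s\in\{0,1\}. \tag{11}$$

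**The $\mathbb Z_2$ case.** By (11), $(p_0,q_0)=(1,1)$. By (10), $\sigma_1=2$ and $|p_1-q_1|=1$. So $M=Q_k$.

**The $\mathbb Z_2^2$ case.** By (10), each slope is $(1,1)$ or consists of two odd numbers differing by $2$. By (11), $\min(p_0,p_1)=\min(q_0,q_1)=1$. The slopes are not both $(1,1)$, since $K_0$ and $K_1$ would then lie in the diagonal. If one slope is $(1,1)$, then $M=P_k$. Otherwise the slopes are $(1,3)$ and $(3,1)$.

It remains to identify this last diagram with $B^7$. The $SO(4)$-action on $B^7$ has orbit space $\mathbb S^4/SO(3)$. Both singular isotropy circles act on $\mathbb R^4$ with weights $1$ and $2$, so each has slope $(1,3)$ or $(3,1)$. Since $B^7$ is positively curved, its diagram is among those just found, and it can only be the last one.

Sections 3 and 5–8 cover all cases. This proves the Theorem. ∎
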